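\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{The nonlinear Kerr/CFT phase space in a first order formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kerr/CFT boundary conditions allow deviations from the NHEK metric that are as large as the background. We solve Einstein's equations for the leading tetrad without linearising, and find that it contains a single function $\Psi(t,\phi)$. The Virasoro charges of the Palatini and Holst actions are then finite and integrable on every solution with these asymptotics, for arbitrary subleading terms of order $r^{-\mu}$, $\mu>1/2$. The Lorentz invariant symplectic structure gives $c=12J$ for every value of the Immirzi parameter. We show that the original fall-off conditions admit time dependent Virasoro transformations, which rule out a conserved symplectic structure with $c\neq0$. With $\partial_t\Psi=0$ and a regular axis, the symplectic structure is conserved and the zero energy condition holds automatically. We also give boundary conditions for which the Holst term changes the central charge of a conserved symplectic structure. The results hold for the extremal Kerr-AdS throat as well.
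\end{abstract}
\maketitle

\section{Introduction}

Symmetry based derivations of black hole entropy follow the model of Brown and Henneaux \cite{BH}. One chooses boundary conditions, finds a Virasoro algebra that preserves them, and reads off its central charge from the Poisson brackets. Guica, Hartman, Song and Strominger (GHSS) \cite{GHSS} did this for the near-horizon extremal Kerr (NHEK) geometry \cite{BardeenHorowitz} and found $c=12J$. Three components of their metric perturbation are of the same order as the background. The consistency of their boundary conditions is therefore a nonlinear question, even at infinity.

Earlier answers are partial. GHSS solved the asymptotic constraints at linear order, checked integrability at quadratic order, and imposed zero energy as a supplementary condition. Azeyanagi et al.\ \cite{ACOTT} assumed integrability away from the background. Amsel, Marolf and Roberts \cite{AMR} found problems with conservation and integrability and removed them with a counterterm. They worked about the background and assumed the conjecture \cite{AHMR,DRS} that all solutions are diffeomorphic to NHEK. Comp\`ere et al.\ \cite{CHSS} obtained exact charges of Liouville type, on a phase space that is defined to be a diffeomorphism orbit of the background.

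The first order treatment is due to Ghosh \cite{Ghosh}; see \cite{CR} for a later Hamiltonian version. Ghosh parametrised the leading tetrad by three functions and obtained a boundary symplectic term from the flux at infinity, using the linearised constraints and dropping subleading terms. He concluded that $c=12J$, and that the Holst term cannot affect a hypersurface independent symplectic structure for any boundary conditions. Since then the Holst term has been shown to contribute to corner and dual charges \cite{FGP,GGP}, and De Paoli and Speziale \cite{DPS} have found the corner term that makes the tetrad symplectic potential Lorentz invariant.

In this note we treat the problem without linearisation or truncation, and without assuming that the solutions are diffeomorphic to the background. Under the regularity assumptions stated below we prove the following.
\begin{enumerate}
\item Einstein's equations reduce the three leading functions of $(t,\theta,\phi)$ to one function $\Psi(t,\phi)$ (Sec.~\ref{sec:leading}).
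\item The Virasoro charges are finite and integrable on every solution, and the Lorentz invariant structure has $c=12J$ (Sec.~\ref{sec:charges}).
\item The GHSS fall-off by itself admits no conserved symplectic structure with $c\neq0$ (Sec.~\ref{sec:nogo}).
\item With $\partial_t\Psi=0$ and a regular axis, the symplectic structure is finite and conserved, and the energy at infinity vanishes (Secs.~\ref{sec:cons} and \ref{sec:energy}).
\item Statements 2--4 hold for any Immirzi parameter $\gamma$. However, in a suitable asymptotic frame the unmodified Holst structure is conserved and has central charge $12J-16J/\gamma$ (Sec.~\ref{sec:holst}).
\end{enumerate}

\section{The NHEK metric and boundary conditions}

\subsection{The background}

Let $\sigma=r\,dt$, $\rho=dr/r$ and $\eta=d\phi+k\sigma$, with $k>0$ constant. The background tetrad is
\begin{equation}\label{bg}
e^0=N\sigma,\qquad e^1=N\rho,\qquad e^2=Nd\theta,\qquad e^3=N\Lambda\eta ,
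\end{equation}
where $N$ and $\Lambda$ depend on $\theta\in[0,\theta_*]$ and $\phi$ has period $2\pi$. Subscripts $\theta,\phi$ on functions denote derivatives, and a prime always means $\partial_\phi$. With $\nu=N_\theta/N$ and $\lambda=\Lambda_\theta/\Lambda$, the torsion free connection is
\begin{equation}\label{conn}
\begin{aligned}
\omega^{01}&=\sigma-\tfrac12k\Lambda^2\eta, & \omega^{02}&=\nu\sigma, & \omega^{03}&=-\tfrac12k\Lambda\rho,\\
\omega^{12}&=\nu\rho, & \omega^{13}&=-\tfrac12k\Lambda\sigma, & \omega^{23}&=-N^{-1}(N\Lambda)_\theta\,\eta .
\end{aligned}
\end{equation}
For NHEK one has $k=1$, $\theta_*=\pi$, $N^2=GJ(1+\cos^2\theta)$ and $\Lambda=2\sin\theta/(1+\cos^2\theta)$. Global coordinates change the tetrad only at relative order $r^{-2}$.

We use only the following properties. The background is Einstein, smooth at the poles, and symmetric under $\theta\to\theta_*-\theta$. In addition
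\begin{equation}\label{mono}
N_{\theta\theta}(0)\neq0,\qquad \nu\lambda\neq0\quad\text{for }0<\theta<\theta_*/2 .
\end{equation}
These hold for NHEK. They also hold for the extremal Kerr-AdS throat \cite{LMP}, where $N^2\propto r_+^2+a_0^2x^2$ and $\Lambda^2\propto(1-x^2)(1-a_0^2x^2/l^2)/N^4$. Here $x$ is the cosine of the Boyer--Lindquist angle and $0<a_0<l$.

Two constants will appear:
\begin{equation}\label{Jc}
J=\frac{k}{8G}\int N^2\Lambda^3d\theta,\qquad
c=\frac{3k}{G}\int N^2\Lambda\,d\theta=\frac{3k\mathcal A}{2\pi G},
\end{equation}
where $\mathcal A$ is the horizon area. For NHEK the two integrals equal $8GJ$ and $4GJ$, so the notation is consistent and $c=12J$.

\subsection{Boundary conditions}

Write the metric deviation in the basis $(\sigma,\rho,d\theta,d\phi)$. The GHSS conditions are then
\begin{equation}\label{ghss}
h_{\sigma\sigma},\,h_{\phi\phi},\,h_{\rho\phi}=O(1),\qquad h_{\sigma\rho},\,h_{\sigma\theta}=O(r^{-2}),\qquad \text{all others }O(r^{-1}).
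\end{equation}
They are preserved by
\begin{equation}\label{xi}
\xi_\epsilon=\epsilon(\phi)\,\partial_\phi-\epsilon'(\phi)\,r\partial_r .
\end{equation}
These vector fields are discontinuous on the axis. We therefore work on the manifold with coordinates $t$, $r\ge r_0$, $\theta\in[0,\theta_*]$ and $\phi\in S^1$, without collapsing the circles at the poles. The boundaries $\theta=0,\theta_*$ will be called the faces. All fields are smooth up to the faces, as is $\xi_\epsilon$.

A form is $O(r^{-\mu})$ if its components in the above basis, and all their derivatives by $\partial_t,r\partial_r,\partial_\theta,\partial_\phi$, are bounded by multiples of $r^{-\mu}$. The bounds are uniform in the angles and locally uniform in $t$. Variations are derivatives along smooth families of solutions, for which parameter derivatives obey the same bounds.

Following \cite{Ghosh}, we take the leading tetrad to be
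\begin{equation}\label{ABC}
{}^0e^0=NA\sigma,\quad {}^0e^1=N(\rho+B\,d\phi),\quad {}^0e^2=Nd\theta,\quad {}^0e^3=N\Lambda\Big(\frac{d\phi}{C}+kC\sigma\Big).
\end{equation}
The functions $A>0$, $C>0$ and $B$ depend on $(t,\theta,\phi)$ and are smooth up to the poles. They encode the three $O(1)$ components in (\ref{ghss}) when the slices of constant $t$ are spacelike. Our boundary conditions are
\begin{equation}\label{fall}
e^I={}^0e^I+O(r^{-\mu}),\qquad \omega^{IJ}={}^0\omega^{IJ}+O(r^{-\mu}),\qquad \tfrac12<\mu\le1 .
\end{equation}
Here ${}^0\omega$ is the torsion free connection of ${}^0e$, computed with $t$ held fixed in $A,B,C$. Away from the poles the second condition follows from the first. No power series in $1/r$ is assumed, and the remainder may decay more slowly than in (\ref{ghss}).

\subsection{Asymptotic form of the tetrads}\label{sec:leading}

Consider an Einstein metric obeying (\ref{fall}). The map $(t,r)\to(t_0+t/n,\,nr)$ preserves $\sigma$ and $\rho$. As $n\to\infty$ the rescaled metric converges, with its derivatives, to the metric of (\ref{ABC}) with $A,B,C$ frozen at $t_0$. This frozen metric is therefore Einstein. Define
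\begin{equation}
\begin{gathered}
a=\ln A,\quad w=\ln C,\quad \chi=w-a,\quad \kappa=k\Lambda e^{\chi},\quad U=\Lambda/C,\\
P=\frac{a_\phi-B}{U},\qquad Q=\frac{w_\phi-B}{U},\qquad \beta=\frac{B_\theta}{U},\qquad Y=\kappa^2w_\theta-a_\theta .
\end{gathered}
\end{equation}
Six of its field equations, derived in the Appendix, are
\begin{align}
2\nu\chi_\theta+k^2\Lambda^2(e^{2\chi}-1)&=-(1-\kappa^2)\beta^2,\label{E1}\\
\chi_{\theta\theta}+\nu\chi_\theta+2\lambda w_\theta&=a_\theta^2+(1-2\kappa^2)w_\theta^2+\tfrac12(1-\kappa^2)\beta^2,\label{E2}\\
\beta_\theta+(2\nu+2\lambda-a_\theta)\beta&=Q-P,\label{E3}\\
(1+\kappa^2)P+(1-3\kappa^2)Q&=2(\lambda+Y)\beta,\label{E4}\\
w_\theta P+(\lambda-a_\theta)Q&=\tfrac12\beta,\label{E5}\\
2Y+(1-\kappa^2)\beta_\phi/U&=\big[2\kappa^2Q-(1+\kappa^2)P\big]\beta .\label{E6}
\end{align}
Equations (\ref{E4}) and (\ref{E5}) are linear in $P$ and $Q$, with determinant
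\[
\Delta=(1+\kappa^2)(\lambda-a_\theta)-(1-3\kappa^2)w_\theta .
\]
Wherever $\Delta\ne0$ they express $P$ and $Q$ as smooth multiples of $\beta$. Then (\ref{E3}) is a linear homogeneous ordinary differential equation for $\beta$ at each $\phi$. We use this in three steps.

\emph{Step 1: $\beta=0$ near the pole.} As $\theta\to0$ we have $\lambda=1/\theta+O(\theta)$ and $\kappa=O(\theta)$, while $a_\theta$ and $w_\theta$ are bounded. Hence $\Delta=1/\theta+O(1)$ and
\[
P=\big(2/\theta+O(1)\big)\beta,\qquad Q=O(1)\,\beta .
\]
Equation (\ref{E3}) becomes $\beta_\theta+(4/\theta+O(1))\beta=0$, so $\theta^4\beta$ obeys a linear equation with bounded coefficient. It tends to zero at the pole, because $\beta=CB_\theta/\Lambda=O(1/\theta)$. Thus $\beta=0$ on a strip $0<\theta<\theta_0$. There $P=Q=0$, and (\ref{E6}) gives $Y=0$.

\emph{Step 2: $\chi=w_\theta=0$ near the pole.} On any strip where $\beta=Y=0$ and $\nu\ne0$,
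\begin{equation}\label{ode}
\chi_\theta=-\frac{k^2\Lambda^2}{2\nu}\,(e^{2\chi}-1),\qquad \chi_\theta=(1-\kappa^2)\,w_\theta .
\end{equation}
By (\ref{mono}), $\nu=\nu_1\theta+O(\theta^3)$ with $\nu_1\neq0$. So $\chi_\theta$ and $w_\theta$ both equal $z\theta+O(\theta^2)$, where $z=-k^2(e^{2\chi(0,\phi)}-1)/(2\nu_1)$. The limit $\theta\to0$ of (\ref{E2}) is $3z=0$, and therefore $\chi(0,\phi)=0$. The first equation in (\ref{ode}) is regular at $\theta=0$, so $\chi=0$ on the strip. The second then gives $w_\theta=0$, because $k\Lambda=1$ at no more than one point of the hemisphere.

\emph{Step 3: continuation.} Let $(0,\theta_1)$ be the largest strip in the northern hemisphere on which $\beta=\chi=w_\theta=0$, and suppose $\theta_1<\theta_*/2$. At $\theta_1$ we have $\Delta=(1+k^2\Lambda^2)\lambda\ne0$ for all $\phi$. The linear equation for $\beta$ then gives $\beta=0$ on a larger strip, and (\ref{E6}) and (\ref{ode}) give $\chi=w_\theta=0$ there. This is a contradiction. The same argument applies from the south pole, and continuity covers the equator.

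Thus $A=C$ is independent of $\theta$, and $P=0$ gives $B=a_\phi$. We conclude that \emph{every solution obeying (\ref{fall}) has}
\begin{equation}\label{rigid}
A=C=e^{-\Psi(t,\phi)},\qquad B=-\Psi'(t,\phi).
\end{equation}
Linearising (\ref{rigid}) returns the constraints of \cite{GHSS}. The leading tetrad and connection are obtained from (\ref{bg}) and (\ref{conn}) by the substitution
\begin{equation}\label{subst}
\sigma\to e^{-\Psi}\sigma,\qquad \rho\to\rho-\Psi'd\phi,\qquad d\phi\to e^{\Psi}d\phi ,
\end{equation}
and the Lie derivative along (\ref{xi}) acts as $\delta_\epsilon\Psi=\epsilon'+\epsilon\Psi'$.

\section{Palatini action}

\subsection{Symplectic structure}

Up to a cosmological term, the Lagrangian is $\Pi_{IJ}\wedge F^{IJ}/16\pi G$, where $F^{IJ}$ is the curvature of $\omega^{IJ}$. In this section
\[
\Pi_{IJ}=\Sigma_{IJ}=\tfrac12\epsilon_{IJKL}\,e^K\wedge e^L,\qquad \epsilon_{0123}=1,
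\]
and the orientation is $(t,r,\theta,\phi)$. The symplectic potential is $\Theta=\Pi_{IJ}\wedge\delta\omega^{IJ}/16\pi G$. The current and the charge form are \cite{AES,Ghosh}
\begin{align}
16\pi G\,\cJ(\delta_1,\delta_2)&=\delta_1\Pi_{IJ}\wedge\delta_2\omega^{IJ}-\delta_2\Pi_{IJ}\wedge\delta_1\omega^{IJ},\\
16\pi G\,q_\xi(\delta)&=(\xi\cdot\omega^{IJ})\,\delta\Pi_{IJ}-(\xi\cdot\Pi_{IJ})\wedge\delta\omega^{IJ}.
\end{align}
On shell, for any vector field $\xi$,
\begin{equation}\label{ident}
d\cJ=0,\qquad \cJ(\delta,\lie_\xi)=dq_\xi(\delta).
\end{equation}
We write $M_t$ for a slice of constant $t$, $\Omega_t=\int_{M_t}\cJ$ for the bulk symplectic structure, and $S_\infty$ for the limit of the spheres of constant $r$ in $M_t$.

\subsection{The boundary symplectic structure}

Under a field dependent Lorentz transformation $e\to Le$ the potential changes by
\begin{equation}\label{lor}
\Theta\to\Theta-\frac{1}{16\pi G}\,d(\Pi_{IJ}\ell^{IJ}),\qquad \ell=L^{-1}\delta L .
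\end{equation}
Write $\delta e^I=m^I{}_Je^J$ and set $\alpha=\Pi_{IJ}m^{IJ}/16\pi G$. Then $\Theta+d\alpha$ is invariant; this is the corner term of \cite{DPS}. It is the only choice among covariant two-forms that are algebraic in $e$ and linear in $\delta e$. Invariance fixes the dependence on $m^{[IJ]}$, and there is no nonzero Lorentz equivariant linear map from symmetric tensors to two-forms.

We define
\begin{equation}\label{tilde}
\tilde\Omega_t=\Omega_t+\oint_{S_\infty}j,\qquad j(\delta_1,\delta_2)=\delta_1\alpha(\delta_2)-\delta_2\alpha(\delta_1),
\end{equation}
with $j$ evaluated on the leading tetrad. From (\ref{subst}),
\[
\delta e^0=-\delta\Psi\,e^0,\qquad \delta e^1=-e^{-\Psi}\delta\Psi'\,(e^3/\Lambda-ke^0),\qquad \delta e^3=\delta\Psi\,(e^3-2k\Lambda e^0).
\]
On a sphere of constant $t$ and $r$ the only nonzero components of $\Sigma$ are
\begin{equation}\label{Sig}
\Sigma_{01}=e^2\wedge e^3=N^2\Lambda e^{\Psi}d\theta\wedge d\phi,\qquad \Sigma_{03}=e^1\wedge e^2=N^2\Psi'\,d\theta\wedge d\phi .
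\end{equation}
Hence $16\pi G\,\alpha=kN^2\Lambda(\delta\Psi'-2\Psi'\delta\Psi)\,d\theta\wedge d\phi$, and
\begin{equation}\label{j}
\oint_{S_\infty}j=\frac{c}{12\pi}\oint\delta_1\Psi\,\delta_2\Psi'\,d\phi .
\end{equation}
Up to the overall sign convention for the action, this is the boundary term of \cite{Ghosh} evaluated on (\ref{rigid}). Here it is fixed by Lorentz invariance. Section~\ref{sec:nogo} shows that it cannot serve to cancel the flux of time dependent data.

\subsection{Algebra of charges}\label{sec:charges}

The components of $\xi_\epsilon$ are bounded in our basis. By (\ref{fall}), the limit of $q_{\xi_\epsilon}(\delta)$ on $S_\infty$ is therefore uniform and involves only the leading fields. Contracting $\xi_\epsilon$ with the three forms in (\ref{subst}) gives $0$, $-\delta_\epsilon\Psi$ and $\epsilon e^\Psi$.

Only two types of index pair $I<J$ contribute to $8\pi G\,q_{\xi_\epsilon}(\delta)$. With $f$ a function of $\theta$, and omitting $d\theta\wedge d\phi$, they give
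\begin{equation}\label{rules}
\begin{aligned}
\Pi=e^2\wedge e^3,\ \ \omega=fe^\Psi d\phi:&\qquad 2fN^2\Lambda\,\epsilon\,e^\Psi\delta e^\Psi,\\
\Pi=e^1\wedge e^2,\ \ \omega=f(\rho-\Psi'd\phi):&\qquad -2fN^2\,\delta_\epsilon\Psi\,\delta\Psi' .
\end{aligned}
\end{equation}
The pair $01$ is of the first type with $f=-k\Lambda^2/2$. The pair $03$ is of the second type with $f=-k\Lambda/2$. Using (\ref{Jc}),
\begin{equation}\label{bulk}
\oint_{S_\infty}q_{\xi_\epsilon}(\delta)=\oint\Big[-\frac J\pi\,\epsilon\,e^\Psi\delta e^\Psi+\frac{c}{24\pi}\,\delta_\epsilon\Psi\,\delta\Psi'\Big]d\phi .
\end{equation}
Adding $j(\delta,\delta_\epsilon)$ reverses the sign of the second term. The sum equals $-\delta L_\epsilon$, where
\begin{equation}\label{L}
L_\epsilon=\oint\epsilon\,T\,d\phi,\qquad T=\frac1{2\pi}\Big[Je^{2\Psi}+\frac c{24}\big(\Psi'^2-2\Psi''\big)\Big].
\end{equation}
Thus \emph{the charges are finite and integrable on all solutions obeying (\ref{fall})}. A stress tensor of this form was found on a diffeomorphism orbit in \cite{CHSS}, and its linearisation appears in \cite{AMR}.

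From (\ref{L}), $\delta_\epsilon T=\epsilon T'+2\epsilon'T-c\,\epsilon'''/24\pi$. Take $\epsilon_m=e^{-im\phi}$ and use the bracket $\{L_m,L_n\}=-\delta_{\epsilon_n}L_m$. Then, at every solution,
\begin{equation}\label{vir}
i\{L_m,L_n\}=(m-n)L_{m+n}+\frac c{12}\,m^3\,\delta_{m+n,0}.
\end{equation}
On NHEK the right side is $J(m^3+2m)\delta_{m+n,0}$, in agreement with \cite{GHSS}. The bulk term (\ref{bulk}) alone gives $J(-m^3+2m)\delta_{m+n,0}$, that is, central charge $-c$. In \cite{Ghosh} these two results appear in the opposite order. The difference comes from the relative sign of $\Sigma_{10}$ and $\Sigma_{30}$, which is fixed by $\epsilon_{1023}=\epsilon_{3012}$.

\subsection{Time dependent boundary data}\label{sec:nogo}

Nothing so far restricts the time dependence of $\Psi$, and the remaining field equations do not restrict it either. Let $F(t,\cdot)$ be any smooth family of orientation preserving circle diffeomorphisms and put $\Psi=\ln F'$. At large $r$, pull the background back by
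\begin{equation}\label{tdep}
\bar t=t+\frac{F'\,\partial_tF'}{2r^2},\qquad \bar r=\frac{r}{F'},\qquad \bar\phi=F-\frac{k\,\partial_tF'}{r}.
\end{equation}
This exact solution obeys (\ref{fall}) with $\mu=1$, and its $\theta$ components are unchanged.

To verify (\ref{ghss}) it remains to check $h_{\sigma\rho}$. The $\rho$ component of $\bar\sigma$ is $-\partial_tF'/r$, and that of $\bar\eta$ is zero. The $\sigma$ component of $\bar\rho$ is $-\partial_t\Psi/r$. The $1/r$ terms of $h_{\sigma\rho}/N^2$ therefore add up to $\partial_tF'/F'-\partial_t\Psi=0$, as required. So the GHSS conditions allow, about the background,
\begin{equation}\label{zeta}
\zeta=\epsilon\,\partial_\phi-\epsilon'\,r\partial_r+\partial_t\epsilon'\Big(\frac{\partial_t}{2r^2}-\frac{k\,\partial_\phi}{r}\Big)
\end{equation}
with an arbitrary function $\epsilon(t,\phi)$. These vector fields are missing from the lists in \cite{GHSS,AMR}.

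We now apply a standard argument, used in \cite{AMR} for other boundary conditions. Let $\Omega'_t$ be any symplectic structure, with any boundary terms, that depends only on the fields and variations near $M_t$. Suppose it is independent of $t$ whenever one of the variations vanishes near $r_0$.

In (\ref{zeta}) choose $\epsilon=0$ for $t\le0$ and $\epsilon=\epsilon(\phi)$ for $t\ge1$, and cut $\zeta$ off near $r_0$. Then $\Omega'_t(\delta,\lie_\zeta)=0$ for $t<0$, and hence for all $t$. For $t>1$ the field $\zeta$ is the Virasoro generator (\ref{xi}), which is therefore a degenerate direction at the background. Hence \emph{a hypersurface independent symplectic structure on all solutions obeying (\ref{ghss}) has zero central charge}. In particular (\ref{tilde}) is not conserved on that space.

\subsection{Hypersurface independence}\label{sec:cons}

We add the boundary condition
\begin{equation}\label{static}
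\partial_t\Psi=0,
\end{equation}
which says that the limit of $g_{\phi\phi}$ is independent of time. We also exclude conical singularities, so that $\oint e^\Psi d\phi=2\pi$. Then $e^\Psi=F'$ for a circle diffeomorphism $F$.

Choose a diffeomorphism $D$ of the $(r,\phi)$ cylinder that is the identity near $r_0$ and equals $(r,\phi)\mapsto(re^{-\Psi},F)$ at large $r$. One is obtained by interpolating from $\phi$ to $F$ slowly in $\ln r$. By (\ref{rigid}), the solution $\Phi=(e,\omega)$ takes the form
\begin{equation}\label{dress}
\Phi=D^*\hat\Phi,\qquad \hat\Phi=\text{background}+O(r^{-\mu}).
\end{equation}

We require $\hat\Phi$ to have a regular axis, in the following sense. On each face the pull-backs of $\hat e^2$ and $\hat e^3$ vanish. Those of $\hat e^0$, $\hat e^1$, $\hat\omega^{01}$ and $\hat\omega^{23}\pm d\phi$ come from forms on the $(t,r)$ plane, with the upper sign at $\theta=0$. This is how a tetrad that is smooth across the axis, and adapted to it, looks after its normal legs are rotated through the angle $\phi$.

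Let $\cP$ be the space of solutions (\ref{dress}) with a regular axis, where both $D$ and $\hat\Phi$ vary. It is preserved by (\ref{xi}), cut off near $r_0$, which acts on $D$ alone. Splitting off a field dependent diffeomorphism in this way is familiar from \cite{DF}.

A variation in $\cP$ is $\delta\Phi=D^*(\hat\delta\hat\Phi+\lie_\xi\hat\Phi)$, with $\xi=\delta D\circ D^{-1}$. The field $\xi$ has no $t$ or $\theta$ component and vanishes near $r_0$. At large $r$ it equals $\xi_u$ with $u=\delta F\circ F^{-1}$. By (\ref{ident}),
\begin{equation}\label{split}
\cJ(\delta_1,\delta_2)=D^*\Big(\hat\cJ(\hat\delta_1,\hat\delta_2)+d\big[\hat q_{\xi_2}(\hat\delta_1)-\hat q_{\xi_1}(\hat\delta_2)+\hat q_{\xi_2}(\lie_{\xi_1})\big]\Big).
\end{equation}

\emph{Convergence.} All terms in (\ref{split}) are $O(r^{-\mu})$ except possibly the background value of $\hat\cJ(\lie_{\xi_1},\lie_{\xi_2})$. On $M_t$ we have $\sigma=0$, $\lie_{\xi_u}\rho=-u''d\phi$ and $\lie_{\xi_u}d\phi=u'd\phi$. Each factor in that term is therefore a multiple of $d\phi$, and their wedge product vanishes. Since $r^{-\mu}dr/r$ is integrable, $\Omega_t$ converges absolutely.

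\emph{Surface terms.} On a face only $e^0\wedge e^1\propto dt\wedge dr$ survives among the forms $e^I\wedge e^J$. So $\Pi_{IJ}$ pulls back to zero on the intersection of a face with $M_t$, for every solution in $\cP$. The $\xi_i$ are tangent to this intersection, so the forms $\hat q$ in (\ref{split}) vanish on it.

Stokes' theorem then leaves only $S_\infty$. The first two forms $\hat q$ are $O(r^{-\mu})$ there. The third is given by (\ref{bulk}) with $\Psi=0$, $\epsilon=u_2$ and $\delta\Psi=u_1'$. Changing variables with $u\circ F=\delta F$ and $u'\circ F=\delta\Psi$, and adding (\ref{j}), we find
\begin{equation}\label{main}
\tilde\Omega_t(\delta_1,\delta_2)=\int_{M_t}\hat\cJ(\hat\delta_1,\hat\delta_2)+\oint\Big[\frac J\pi\,\delta_1F\,\delta_2F'+\frac c{24\pi}\,\delta_1\Psi\,\delta_2\Psi'\Big]d\phi .
\end{equation}

\emph{Flux.} The last integral does not depend on $t$. On a face, $\hat\cJ(\hat\delta_1,\hat\delta_2)$ is a three-form pulled back from the $(t,r)$ plane, so it vanishes. On the cylinder $r=R$ it is
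\[
O(R^{-2\mu})\,\sigma\wedge d\theta\wedge d\phi=O(R^{1-2\mu})\,dt\wedge d\theta\wedge d\phi ,
\]
which tends to zero because $\mu>1/2$. Since $\hat\cJ$ is closed, $\tilde\Omega_{t_2}-\tilde\Omega_{t_1}$ equals the flux exchanged with the interior through $r=r_0$.

Thus \emph{$\tilde\Omega$ is finite on $\cP$, and no symplectic flux is lost through infinity and the axis}. Equation (\ref{main}) also gives $\tilde\Omega(\delta,\delta_\epsilon)=-\delta L_\epsilon$. The charges (\ref{L}) are therefore conserved Hamiltonians on $\cP$, and (\ref{vir}) is their Poisson bracket.

\subsection{Hamiltonian}\label{sec:energy}

Time translations act only on $\hat\Phi$. By (\ref{main}) and (\ref{ident}), the contribution of infinity to $\tilde\Omega(\delta,\lie_{\partial_t})$ is the limit of
\[
\mathcal E(t,R)=\oint_{r=R}\hat q_{\partial_t}(\hat\delta).
\]
Power counting gives only $\mathcal E=O(R^{1-\mu})$. We show that the limit is zero.

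Let $v$ be either $\partial_t$ or the dilation $t\partial_t-r\partial_r$. Both preserve the background tetrad, so $\lie_v\hat\Phi=O(r^{-\mu})$. On the faces $\hat q_v(\hat\delta)$ comes from the $(t,r)$ plane, so it produces no face terms on $M_t$ or on the cylinder $r=R$. Applying (\ref{ident}) on this cylinder gives
\[
\partial_t\oint_{r=R}\hat q_v(\hat\delta)=O(R^{1-2\mu}).
\]
For $v=\partial_t$ this bounds $\partial_t\mathcal E$. Since $q_v$ contains no derivatives of $v$, the integral for the dilation is $t\,\mathcal E-\oint\hat q_{r\partial_r}(\hat\delta)$. The last term and its time derivative are $O(R^{-\mu})$. Subtracting $t$ times the first estimate from the second leaves
\begin{equation}
\mathcal E(t,R)=O(R^{1-2\mu})+O(R^{-\mu})\longrightarrow0 .
\end{equation}
So \emph{the energy at infinity, normalised to zero on the background, vanishes on all of $\cP$}. No supplementary constraint is needed. That zero energy should follow from the fall-off was argued in \cite{AHMR,DRS}.

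\subsection{Entropy}

On $\cP$ we have $\oint e^\Psi d\phi=2\pi$. The Cauchy--Schwarz inequality then gives
\[
L_0=\frac1{2\pi}\oint\Big(Je^{2\Psi}+\frac c{24}\Psi'^2\Big)d\phi\ \ge\ J ,
\]
with equality only for $\Psi=0$. If one assumes, as in \cite{GHSS}, that the Cardy formula applies at the temperature $1/2\pi k$, then (\ref{Jc}) gives $S=\pi c/6k=\mathcal A/4G$. For extremal Kerr this is $2\pi J$.

\section{Holst action}\label{sec:holst}

For the Holst action one takes $\Pi_{IJ}=\Sigma_{IJ}-\gamma^{-1}e_I\wedge e_J$. The field equations are unchanged, and (\ref{ident}) and (\ref{lor}) still hold. The arguments of Secs.~\ref{sec:nogo}--\ref{sec:energy} use only that $\Pi_{IJ}$ is a constant combination of $\Sigma_{IJ}$ and $e_I\wedge e_J$. It remains to recompute the two surface terms.

The new part of $\alpha$ is proportional to $e_I\wedge\delta e^I$. It vanishes on $S_\infty$, since there $e^0=\delta e^0=\delta e^2=0$, while $e^1$, $e^3$ and their variations are multiples of $d\phi$. In $q_{\xi_\epsilon}$ the new pairs are $23$ and $12$. By (\ref{conn}) and (\ref{rules}) they add
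\[
\frac1{8\pi G\gamma}\Big[(N^2\Lambda^2)_\theta\,\epsilon\,e^\Psi\delta e^\Psi+(N^2)_\theta\,\delta_\epsilon\Psi\,\delta\Psi'\Big]d\theta\wedge d\phi .
\]
This integrates to zero, because $\Lambda$ vanishes at the poles and $N(0)=N(\theta_*)$. Hence \emph{(\ref{L}), (\ref{vir}) and (\ref{main}) hold for every $\gamma$}. By (\ref{lor}) and the vanishing of $\Pi_{IJ}$ where the faces meet $M_t$, the structure $\tilde\Omega$ is also unchanged if the asymptotic frame is changed.

Hypersurface independence alone does not guarantee this conclusion. Let $\tau(\theta)$ be the Lorentz generator whose only independent components are $\tau^{03}=b(\theta)$ and $\tau^{12}=s(\theta)$. Take as new boundary conditions the image of $\cP$ under
\begin{equation}\label{twist}
e\to\exp(\Psi\tau)\,e ,
\end{equation}
with the transformation switched off near $r_0$. The metrics are the same as before. The Virasoro algebra acts by (\ref{xi}) together with the Lorentz transformation that restores the frame (\ref{twist}).

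At large $r$ we have $\ell=\tau\,\delta\Psi$, and (\ref{Sig}) gives
\[
\Pi_{IJ}\ell^{IJ}\big|_{S_\infty}=2N^2\big(b-s/\gamma\big)\,\Psi'\delta\Psi\,d\theta\wedge d\phi .
\]
The faces again contribute nothing. By (\ref{lor}), the bulk structure $\Omega_t$, with no boundary term, now has the form (\ref{main}) with $c$ replaced by
\begin{equation}\label{cgamma}
c_\gamma=-c+\frac6G\int N^2\Big(b-\frac s\gamma\Big)d\theta .
\end{equation}
It is therefore finite and hypersurface independent. Its charges are (\ref{L}) with $c\to c_\gamma$.

On NHEK choose $b=\Lambda$ and $s=\sin\theta$, which both vanish at the poles. Then
\begin{equation}
c_\gamma=12J-\frac{16J}{\gamma}.
\end{equation}
\emph{For these boundary conditions neither action needs a boundary term for conservation. The Palatini action gives $12J$, while the Holst action gives a central charge that depends on $\gamma$.} The argument in \cite{Ghosh} shows that the Holst contribution can always be removed by a boundary term. The example shows that conservation does not require its removal.

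\section{Discussion}

Conservation and Lorentz invariance play different roles. Conservation requires a restriction on the boundary data, such as (\ref{static}). It does not then determine the central charge, since (\ref{cgamma}) can take any value. Lorentz invariance, implemented by the unique algebraic corner term, selects $c=12J$ and removes the Immirzi parameter.

The results have the following limits. The generators (\ref{xi}) are left unregulated and the poles are treated as boundary faces, so we do not address the regulator dependence discussed in \cite{AMR}. Conservation is proved for slices of constant $t$, and regularity of the axis is a hypothesis of Secs.~\ref{sec:cons} and \ref{sec:energy}. The analysis is local to one asymptotic region. It neither uses nor proves the conjecture of \cite{AHMR,DRS}, and it does not establish a well posed initial value problem. The flux estimate fails at $\mu=1/2$, which is the decay rate of the travelling waves of \cite{DRS}.

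\section{Conclusion}

Einstein's equations reduce the leading Kerr/CFT data to a single function $\Psi(t,\phi)$ at the full nonlinear level. As a consequence the first order Virasoro charges exist on every solution obeying (\ref{fall}), whatever its subleading terms. The original fall-off leaves the time dependence of $\Psi$ free and has to be supplemented. With static $\Psi$ and a regular axis, the Lorentz invariant symplectic structure is given exactly by (\ref{main}). It is conserved, has zero energy at infinity, and has central charge $3k\mathcal A/2\pi G$ for both the Palatini and Holst actions.

\appendix
\section{Field equations of the leading tetrad}

Write the frozen metric as $N^2(d\theta^2+h)$. The three-metric $h$ has the orthonormal coframe
\[
\vartheta^0=A\sigma,\qquad\vartheta^1=\rho+B\,d\phi,\qquad\vartheta^3=U\,d\phi+\kappa\vartheta^0 ,
\]
with dual frame $E_0,E_1,E_3$. At fixed $\theta$,
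\begin{equation}\label{struct}
d\vartheta^0=(\vartheta^1+P\vartheta^3)\wedge\vartheta^0,\qquad d\vartheta^1=0,\qquad d\vartheta^3=\kappa(\vartheta^1+Q\vartheta^3)\wedge\vartheta^0 .
\end{equation}
For a function $f(\theta,\phi)$ we have $E_1f=0$, $E_3f=f_\phi/U$ and $E_0f=-\kappa E_3f$. In particular $E_3\kappa=\kappa(Q-P)$. From (\ref{struct}),
\[
\dv(fE_0)=-\kappa(E_3f+Qf),\qquad \dv(fE_1)=f,\qquad \dv(fE_3)=E_3f+Pf .
\]
If $S$ is a symmetric endomorphism and $\lie_V\vartheta^i=(n_V)^i{}_j\vartheta^j$, then
\begin{equation}\label{divS}
(\dv S)(V)=\dv(SV)-\tr(Sn_V).
\end{equation}

The surfaces $\vartheta^1=0$ have geodesic unit normal $E_1$. Their shape operator $Z$ is given by $ZE_0=E_0+\frac12\kappa E_3$ and $ZE_3=-\frac12\kappa E_0$, so $\tr Z=1$. The Riccati equation gives $\mathcal R_{11}=-\tr Z^2$ for the Ricci tensor of $h$. The Codazzi equation gives $\mathcal R_{1i}=(\dv Z)_i$ for $i=0,3$, with (\ref{divS}) applied within these surfaces. The result is
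\[
\mathcal R^1{}_1=\tfrac12\kappa^2-1,\qquad \mathcal R^0{}_1=\tfrac12\kappa(Q-P),\qquad \mathcal R^3{}_1=\tfrac12\kappa^2(3Q-P)-P .
\]

Next write $\partial_\theta\vartheta^i=W^i{}_j\vartheta^j$, and let $K=\frac12h^{-1}\partial_\theta h$ be the symmetric part of $W$. In the order $(0,1,3)$,
\[
W=\begin{pmatrix}a_\theta&0&0\\-\kappa\beta&0&\beta\\2\kappa w_\theta&0&\lambda-w_\theta\end{pmatrix},\qquad
K=\begin{pmatrix}a_\theta&\frac12\kappa\beta&-\kappa w_\theta\\-\frac12\kappa\beta&0&\frac12\beta\\\kappa w_\theta&\frac12\beta&\lambda-w_\theta\end{pmatrix}.
\]
Thus $\tr K=\lambda-\chi_\theta$ and
\[
\tr K^2=a_\theta^2+(\lambda-w_\theta)^2-2\kappa^2w_\theta^2+\tfrac12(1-\kappa^2)\beta^2 .
\]
The Gauss--Codazzi decomposition along $\theta$ gives the frame components of the four-dimensional Ricci tensor:
\begin{align}
N^2R^i{}_j&=\mathcal R^i{}_j-\big[\partial_\theta K+KW-WK+\nu_\theta+(\tr K+2\nu)(K+\nu)\big]^i{}_j,\label{G1}\\
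N^2R^2{}_2&=-\partial_\theta\tr K-3\nu_\theta-\nu\tr K-\tr K^2,\label{G2}\\
N^2R_{2i}&=(\dv K)(E_i)-E_i\tr K .\label{G3}
\end{align}
In (\ref{G1}), $\partial_\theta$ acts on the matrix entries and scalars multiply the identity. In the diagonal equations we subtract the background equation, which removes the cosmological constant.

The $11$ component of (\ref{G1}) gives (\ref{E1}), and (\ref{G2}) gives (\ref{E2}). Using $\kappa_\theta=\kappa(\lambda+\chi_\theta)$, the $01$ component of (\ref{G1}) gives (\ref{E3}). The $31$ component is
\[
\beta_\theta+(2\nu+a_\theta-2\kappa^2w_\theta)\beta=\kappa^2(3Q-P)-2P ,
\]
and subtracting (\ref{E3}) from it gives (\ref{E4}).

For (\ref{G3}) with $i=0$ the three terms are
\begin{gather*}
\dv(KE_0)=\kappa\big(E_3\chi_\theta+Q\chi_\theta-\tfrac12\beta\big),\qquad E_0\tr K=\kappa E_3\chi_\theta,\\
\tr(Kn_{E_0})=-\kappa\big[Pw_\theta+Q(\lambda-w_\theta)\big],
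\end{gather*}
and they combine to give (\ref{E5}). For $i=1$ one has $\tr(Kn_{E_1})=-Y$ and
\[
2\dv(KE_1)=(1-\kappa^2)E_3\beta+\big[(1+\kappa^2)P-2\kappa^2Q\big]\beta ,
\]
which gives (\ref{E6}).

\begin{thebibliography}{99}
\bibitem{BH} J.~D.~Brown and M.~Henneaux, \emph{Central charges in the canonical realization of asymptotic symmetries: an example from three-dimensional gravity}, Commun.\ Math.\ Phys.\ {\bf 104}, 207 (1986).

\bibitem{GHSS} M.~Guica, T.~Hartman, W.~Song and A.~Strominger, \emph{The Kerr/CFT correspondence}, Phys.\ Rev.\ D {\bf 80}, 124008 (2009) [arXiv:0809.4266].

\bibitem{BardeenHorowitz} J.~M.~Bardeen and G.~T.~Horowitz, \emph{The extreme Kerr throat geometry: a vacuum analog of $AdS_2\times S^2$}, Phys.\ Rev.\ D {\bf 60}, 104030 (1999) [hep-th/9905099].

\bibitem{ACOTT} T.~Azeyanagi, G.~Comp\`ere, N.~Ogawa, Y.~Tachikawa and S.~Terashima, \emph{Higher-derivative corrections to the asymptotic Virasoro symmetry of 4d extremal black holes}, arXiv:0903.4176.

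\bibitem{AMR} A.~J.~Amsel, D.~Marolf and M.~M.~Roberts, \emph{On the stress tensor of Kerr/CFT}, JHEP {\bf 0910}, 021 (2009) [arXiv:0907.5023].

\bibitem{AHMR} A.~J.~Amsel, G.~T.~Horowitz, D.~Marolf and M.~M.~Roberts, \emph{No dynamics in the extremal Kerr throat}, JHEP {\bf 0909}, 044 (2009) [arXiv:0906.2376].

\bibitem{DRS} O.~J.~C.~Dias, H.~S.~Reall and J.~E.~Santos, \emph{Kerr-CFT and gravitational perturbations}, JHEP {\bf 0908}, 101 (2009) [arXiv:0906.2380].

\bibitem{CHSS} G.~Comp\`ere, K.~Hajian, A.~Seraj and M.~M.~Sheikh-Jabbari, \emph{Extremal rotating black holes in the near-horizon limit: phase space and symmetry algebra}, arXiv:1503.07861; \emph{Wiggling throat of extremal black holes}, arXiv:1506.07181.

\bibitem{Ghosh} A.~Ghosh, \emph{Note on Kerr/CFT correspondence in a first order formalism}, arXiv:1404.5260.

\bibitem{CR} B.~Cvetkovi\'c and D.~Rakonjac, \emph{Extremal Kerr black hole entropy in Poincar\'e gauge theory}, arXiv:2208.04383.

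\bibitem{FGP} L.~Freidel, M.~Geiller and D.~Pranzetti, \emph{Edge modes of gravity I, II}, arXiv:2006.12527 and arXiv:2007.03563.

\bibitem{GGP} H.~Godazgar, M.~Godazgar and M.~J.~Perry, \emph{Hamiltonian derivation of dual gravitational charges}, arXiv:2007.07144.

\bibitem{DPS} E.~De Paoli and S.~Speziale, \emph{A gauge-invariant symplectic potential for tetrad general relativity}, arXiv:1804.09685. See also R.~Oliveri and S.~Speziale, \emph{Boundary effects in General Relativity with tetrad variables}, arXiv:1912.01016.

\bibitem{LMP} H.~L\"u, J.~Mei and C.~N.~Pope, \emph{Kerr-AdS/CFT correspondence in diverse dimensions}, JHEP {\bf 0904}, 054 (2009) [arXiv:0811.2225].

\bibitem{AES} A.~Ashtekar, J.~Engle and D.~Sloan, \emph{Asymptotics and Hamiltonians in a first order formalism}, Class.\ Quant.\ Grav.\ {\bf 25}, 095020 (2008) [arXiv:0802.2527].

\bibitem{DF} W.~Donnelly and L.~Freidel, \emph{Local subsystems in gauge theory and gravity}, arXiv:1601.04744.
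\end{thebibliography}
\end{document}
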